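# A short proof that the binary tiling approximates hyperbolic distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Park and Vigneron proved that the graph distance in the binary tiling of $\mathbb H^D$, scaled by $\ln 2$, approximates hyperbolic distance with additive error $3\ln D+O(1)$. We prove this in under a page, using only the formula for hyperbolic distance. The error improves to $\ln D+5$, which is optimal for this embedding up to the additive constant. In a separate section we derive their spanners and approximate Voronoi diagram from one further lemma.

## 1. The theorem

Let $D\ge 2$ and $\mathbb H^D=\{(x,z):x\in\mathbb R^{D-1},\ z>0\}$. The hyperbolic distance between $p=(x,z)$ and $q=(x',z')$ is
$$d_H(p,q)=2\operatorname{arsinh}\frac{\|p-q\|_2}{2\sqrt{zz'}}.$$

The *cell* of *level* $i\in\mathbb Z$ and *index* $c\in\mathbb Z^{D-1}$ is the cube
$$2^i\big(c+[0,1]^{D-1}\big)\times[2^i,2^{i+1}].$$
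These cells form the binary tiling. The *parent* of this cell has level $i+1$ and index $\lfloor c/2\rfloor$, taken coordinatewise.

For cells $u,v$ of the same level, let $|u-v|$ be the $\ell_\infty$-distance between their indices. Call them *close* if $|u-v|\le1$. A *vertical move* goes from a cell to its parent or to a child. A *horizontal move* goes between distinct close cells.

Let $d_1(u,v)$ be the least number of moves from $u$ to $v$. Let $d_2(u,v)$ be the least number when at most one move may be horizontal. Finally, let $b(p)$ be any cell containing the point $p$.

**Theorem 1.** *For all $p,q\in\mathbb H^D$, and for $d_*$ equal to either $d_1$ or $d_2$,*
$$-7\ln2\ \le\ d_H(p,q)-\ln 2\cdot d_*\big(b(p),b(q)\big)\ \le\ \ln D+5\ln 2 .$$
*In particular, the error is at most $\ln D+5$ in absolute value. Moreover, $d_1\le d_2\le d_1+2$.*

### Previous work

The best previous bound I know is $3\ln D+O(1)$, the main theorem of Park and Vigneron [1, Theorem 14]. For centres of cells they obtain $\ln D+O(1)$. Their proof passes through thirteen preliminary statements. It puts shortest paths in a normal form by an exchange argument, and proves $d_2\le d_1+2$ by an induction with five base cases. It then compares the paths with semicircular geodesics by trigonometry, and moves arbitrary points to cell centres.

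The underlying principle is older: in such graphs a nearly shortest path goes up, across and down. It is standard for hyperbolic fillings [2, 3, 4], where it is proved by straightening geodesics or by summing geometric series along them. The corresponding logarithmic distance formula is the basis of the cone construction of Bonk and Schramm [5]. Paths in the binary tiling are also studied in [6, 7], and [8, Theorem 3.13] compares a dyadic graph with a continuous space of hyperbolic type. I know of no version of Theorem 1 in these works that tracks the dependence on $D$.

### What is new

The contribution is the short proof, and with it the sharp coefficient $1$ in place of $3$. We keep from [1] the *bridge level*, the lowest level at which two cells have close ancestors, and compare both distances directly with it.

On the discrete side, we project an arbitrary path once, onto its highest level. Projecting to ancestors is a familiar device. Here it determines both $d_1$ and $d_2$ to within $1$, with no normal form, induction or summation. On the continuous side, we substitute the original points into the distance formula, so no geodesics or cell centres appear.

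## 2. Proof of Theorem 1

Write $u_t$ for the level-$t$ ancestor of a cell $u$, counting $u$ as its own ancestor. Going up $r$ levels divides an index by $2^r$ and rounds down. Reals at distance at most $1$ have floors at distance at most $1$, so for every integer $r\ge0$,
$$|u_t-v_t|\le 2^r\quad\Longrightarrow\quad u_{t+r}\text{ and }v_{t+r}\text{ are close}.\tag{1}$$

Let $u=b(p)$ and $v=b(q)$ have levels $i$ and $j$. Let $m\ge\max(i,j)$ be the least level at which $u_m$ and $v_m$ are close. It exists by (1). Put
$$g=2m-i-j .$$

**Step 1: $\ g-1\le d_1(u,v)\le d_2(u,v)\le g+1$.**

For the upper bound, climb from $u$ to $u_m$, cross to $v_m$ if it is different, and descend to $v$.

For the lower bound, take any path from $u$ to $v$. Let $t$ be its highest level and $s$ its number of horizontal moves. Its length is at least $(t-i)+(t-j)+s$. Follow the level-$t$ ancestor of the current cell along the path. A vertical move does not change it, and a horizontal move shifts it by at most $1$. So, with $r=\lceil s/2\rceil$,
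$$|u_t-v_t|\le s\le 2r\le 2^r .$$
By (1), $m\le t+r$. Hence $g-1\le 2t-i-j+s$, which is at most the length of the path.

In particular, $d_1\le d_2\le d_1+2$.

**Step 2: $\ 2^{m-1}\le\|p-\bar q\|_\infty\le 2^{m+2}$, where $\bar q=(x',-z')$.**

This norm is the larger of $\|x-x'\|_\infty$ and $z+z'$. The point $x$ lies in the projection to $\mathbb R^{D-1}$ of every ancestor of $u$, and likewise for $x'$ and $v$.

Since $u_m$ and $v_m$ are close, $\|x-x'\|_\infty\le2^{m+1}$. Also $z+z'\le 2^{m+2}$. This gives the upper bound.

If $m=\max(i,j)$, then $z+z'\ge2^m$. Otherwise $u_{m-1}$ and $v_{m-1}$ exist and are not close, so $\|x-x'\|_\infty\ge2^{m-1}$. This gives the lower bound.

**Step 3: substitution.**

Let $d=d_H(p,q)$. The distance formula says that $e^d-2+e^{-d}=\|p-q\|_2^2/(zz')$. Adding $4$ to both sides gives
$$e^d+2+e^{-d}=\frac{\|p-\bar q\|_2^2}{zz'}.\tag{2}$$
The left side lies between $e^d$ and $4e^d$. For the right side, use Step 2 together with
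$$\|\cdot\|_\infty^2\le\|\cdot\|_2^2\le D\|\cdot\|_\infty^2\qquad\text{and}\qquad 2^{i+j}\le zz'\le2^{i+j+2}.$$
These place it between $2^{g-4}$ and $D\,2^{g+4}$. Therefore
$$2^{g-6}\le e^d\le D\,2^{g+4}.$$
Take logarithms and use $|d_*(u,v)-g|\le1$ from Step 1. ∎

**Sharpness.** The points $(0,\dots,0,1)$ and $(1,\dots,1,1)$ are corners of one cell. For them, (2) gives $e^d+e^{-d}=D+1$, so $d>\ln D$. Interior points near these corners have the same image under $b$ and are still more than $\ln D$ apart. Thus the additive distortion of $b$ lies between $\ln D$ and $\ln D+5$.

## 3. The algorithmic consequences

The proof of the main theorem is complete. This section gives short derivations of the applications in [1, Sections 6–8]. The ideas of overlaying $d_2$-paths, adding the neighbours of quadtree nodes, and shortcutting vertical paths come from [1]. What we add is Lemma 3, which yields both the spanner and the Voronoi diagram. For Steiner spanners and nearest-neighbour search with $(1+\varepsilon)$-multiplicative error, see [9, 10].

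**Model.** We count elementary operations on cells: finding an ancestor at a given level or a lowest common ancestor, and comparing two cells in depth-first order. Like [1], we use compressed quadtrees [11, Chapter 2], with one tree per orthant. For $N$ given cells, these trees store the cells and their lowest common ancestors, and can be built with $2^{O(D)}N\log N$ operations. Afterwards, $O(\log N)$ operations find the lowest stored ancestor and the highest stored descendant of any cell.

A query, here as in [1], is one such search followed by $2^{O(D)}$ distance evaluations. If each operation is charged $O(D)$ time, as in [1, Section 5], the $\log n$ term in the query bound becomes $D\log n$. The other bounds are unchanged.

**Theorem 2.** *Given a set $P$ of $n\ge2$ cells, the following can be built with $2^{O(D)}n\log n$ operations.*

*(a) A graph on a set of cells containing $P$, with $2^{O(D)}n$ vertices and edges and with edge weights $d_1$, in which any $p,q\in P$ are joined by a path of length $d_2(p,q)$.*

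*(b) A partition of all cells into $2^{O(D)}n$ regions, each with $2^{O(D)}$ representatives in $P$. For every cell $q$, some representative of its region is $d_2$-nearest to $q$ in $P$, and it can be found with $2^{O(D)}+O(\log n)$ operations.*

Since $d_1\le d_2\le d_1+2$, both structures have additive error at most $2$ for $d_1$.

### Preparations

In this section $p,q$ denote cells. Call the up–across–down path of Step 1 from $p$ to $q$ *canonical*, and call $(p_m,q_m)$ its *bridge*. The canonical path has length $d_2(p,q)$. Indeed, a path with $s\le1$ horizontal moves and highest level $t$ has $|p_t-q_t|\le s$, so $t\ge m$. Its length is at least $2t-i-j+|p_t-q_t|$, which is least at $t=m$.

Let $P(w)$ be the set of cells of $P$ that have $w$ as an ancestor. Call $w$ *occupied* if $P(w)\ne\emptyset$. In that case let $\operatorname{top}(w)$ be the highest cell of $P(w)$, with ties broken by a fixed order on $P$.

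Repeated halving takes every index into $\{-1,0\}^{D-1}$ and then fixes it. Choose a level above $P$ at which this has happened for all of $P$, and call the occupied cells of that level *roots*. There are at most $2^{D-1}$ roots. Every ancestor $w$ of a root $\rho$ has $P(w)=P(\rho)$.

Let $T$ consist of $P$, the roots, and the cells with at least two occupied children. Then $|T|\le3n$, and:

$(*)$ An occupied cell $w\notin T$ has exactly one occupied child $w'$, and $P(w')=P(w)$.

*Mark* every cell that is close to a cell of $T$. At most $3^Dn$ cells are marked, including all of $T$. Let $a(u)$ be the lowest marked ancestor of $u$, or $\infty$ if there is none. For marked $v$, put
$$K(v)=\{\operatorname{top}(w):\ w\text{ is occupied, and }w\text{ or its parent is close to }v\}.$$
Also put $K(\infty)=\{\operatorname{top}(\rho):\rho\text{ a root}\}$. Each of these sets has at most $6^D$ elements.

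**Lemma 3.** *If $u$ is close to an occupied cell $w$, then $\operatorname{top}(w)\in K(a(u))$.*

*Proof.* This is immediate if $u$ is marked, so suppose it is not. By (1), $u_t$ and $w_t$ are close at every level $t$ where they are defined. Hence $w_t\notin T$ whenever $u_t$ is unmarked.

If $a(u)=u_\ell$, then $(*)$ gives $P(w)=P(w_{\ell-1})$, and the parent of $w_{\ell-1}$ is close to $a(u)$. If $a(u)=\infty$, then no ancestor of $w$ is in $T$. So $w$ lies above a root $\rho$, and $P(w)=P(\rho)$. ∎

Compressed quadtrees for $P$ and for the marked cells give $T$. They also evaluate $\operatorname{top}(\cdot)$ and $a(\cdot)$ by one search each, once these values are stored at the nodes. Step 2, applied to cell centres, leaves at most four candidates for $m$, so bridges and values of $d_2$ can be computed directly. Thus all the sets $K(v)$, and the graph defined next, can be built within the stated bound.

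### Proof of Theorem 2(a)

Let $V$ consist of the cells close to a marked cell, together with the ends of the bridges of all pairs that lie in a common set $K(v)$. Join any two distinct close cells of $V$. Also join each cell of $V$ to its lowest proper ancestor in $V$, if it has one. This graph has $2^{O(D)}n$ vertices and edges, and $P\subseteq V$.

Let $p,q\in P$ have bridge $(u,w)=(p_m,q_m)$. It suffices to show that $u,w\in V$, since the canonical path can then be followed in the graph. This is clear if $u$ is marked.

Otherwise $u,w\notin T$. By $(*)$, all of $P(u)$ lies under $p_{m-1}$ and all of $P(w)$ lies under $q_{m-1}$. These two cells are not close, so $(u,w)$ is also the bridge of $\operatorname{top}(u)$ and $\operatorname{top}(w)$. Both of these belong to $K(a(u))$ by Lemma 3, so $u,w\in V$. ∎

### Proof of Theorem 2(b)

Write $\nu(v)$ for any cell of $P$ that is $d_2$-nearest to $v$. The regions are the sets $\{q:a(q)=v\}$. The representatives of such a region are the cells of $K(v)$, together with $\nu(v)$ if $v\neq\infty$.

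Consider the canonical path from a cell $q$ to a nearest $p\in P$, with bridge $(q_m,p_m)$. Replacing the end of this path shows two things:

1. If $v$ lies on the climb from $q$ to $q_m$, then $\nu(v)$ is also nearest to $q$.
2. The cell $\operatorname{top}(p_m)$ is also nearest to $q$.

If the climb contains a marked cell, it contains $a(q)$, and fact 1 gives a nearest representative. Otherwise $a(q_m)=a(q)$, and fact 2 with Lemma 3 gives one. So a query computes $a(q)$ and tries all the representatives.

It remains to compute $\nu(v)$ for marked $v$, which we do in order of decreasing level. Let $v'$ be the parent of $v$. By facts 1 and 2 with $q=v$, either $\nu(v')$ or a member of $K(v)$ is nearest to $v$. We obtain $\nu(v')$ by one query, which uses only values already computed. ∎

### Back to hyperbolic space

Let $\lambda_k$ be the $k$th-row inverse Ackermann function, so that $\lambda_2(n)=\Theta(\log n)$, $\lambda_3(n)=\Theta(\log\log n)$, and so on. Like [1], we use tree shortcutting, in the following form [12]. For $k\ge2$ and a weighted tree with $N$ vertices, one can add $O(N\lambda_k(N))$ edges, weighted by tree distance, so that every tree distance is realized by a path with at most $k$ edges. This takes $O(N\lambda_k(N))$ time.

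**Corollary 4.** *For a set $X$ of $n\ge2$ points in $\mathbb H^D$, each of the following can be built with $2^{O(D)}n\log n$ operations.*

*(a) An embedding of $X$ into a weighted graph with $2^{O(D)}n$ vertices and edges, with additive distortion at most $\ln D+5$.*

*(b) An approximate Voronoi diagram with $2^{O(D)}n$ regions and $2^{O(D)}$ representatives per region. It answers nearest-neighbour queries with additive error at most $\ln D+9$, using $2^{O(D)}+O(\log n)$ operations.*

*(c) For any $k\ge2$, a spanner of $X$ with edge weights $d_H$, additive error $O(k\log D)$, $2^{O(D)}n$ Steiner points and $2^{O(D)}n\lambda_k(n)$ edges.*

*Proof.* Apply Theorem 2 to $P=b(X)$.

(a) Distances between cells of $P$ in the graph of Theorem 2(a) lie between $d_1$ and $d_2$. Scale the weights by $\ln2$ and apply Theorem 1.

(b) Pull the partition back by $b$. For a query point $y$, return a point of $X$ whose cell is $\nu(b(y))$. By the two sides of Theorem 1, the error is at most $\ln D+12\ln2<\ln D+9$.

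(c) Shortcut the forest formed by the vertical edges of the graph of Theorem 2(a), and keep the horizontal edges. Place each vertex at the centre of its cell, join each $y\in X$ to the centre of $b(y)$, and weight every edge by $d_H$. The size bound holds because $\lambda_k(2^{O(D)}n)\le\lambda_k(n)+O(D)$.

For $y,y'\in X$, the canonical path now gives a path with at most $2k+3$ edges, whose $d_1$-lengths sum to $d_2(b(y),b(y'))$. Apply Theorem 1 to each edge and then to the pair $y,y'$. The hyperbolic length of this path is at most
$$d_H(y,y')+5+(2k+3)(\ln D+4).$$
By the triangle inequality, no path is shorter than $d_H(y,y')$. ∎
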